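\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
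\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tX}{\widetilde X}
\newcommand{\tW}{\widetilde W}

\keywords{Quantum K-theory, flag varieties, quantum degrees, Gromov--Witten varieties, Calabi--Yau varieties, rational connectedness.}

\begin{document}

\title{The powers of $q$ in the quantum $K$-theory of $G/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees that occur in quantum $K$-theoretic multiplication by any Schubert class of a complete flag variety of simply laced type. They are the lattice points of a polytope that depends only on the descent set. For flags in $\C^n$ the top total degree grows like $n^3/12$, while it is less than $n^2/2$ in quantum cohomology. The explanation is a canonical bundle formula, which shows that the rational curves through three general points can form Calabi--Yau varieties and varieties of general type. We also give a degree bound for every $G/P$, which is optimal for symplectic Grassmannians.
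\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum $K$-theory of Givental and Lee \cite{Giv00,Lee04} is built from Euler characteristics of sheaves on spaces of stable maps, in the way that quantum cohomology is built from intersection numbers. The passage from one to the other destroys the grading. In the quantum cohomology of a Fano manifold, a dimension count shows that only curves of small degree contribute. In quantum $K$-theory a family of curves of any dimension may contribute, and whether it does depends on the geometry of the family. Even for homogeneous spaces, it is therefore unclear which degrees take part in the product.

Let $X=G/P$, with $G$ simple and simply connected. The classes $\cO^u=[\cO_{X^u}]$ of the Schubert varieties, indexed so that $X^u$ has codimension $\ell(u)$, multiply in the small quantum $K$-ring $\QK(X)$ as
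$$\cO^u\star\cO^v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\,\cO^w .$$
We say that the degree $d$ \emph{occurs} in this product if $N_{u,v}^{w,d}\neq0$ for some $w$. Only finitely many degrees occur \cite{Kat25,ACT22}. The signs of the constants alternate with codimension, as was recently proved in \cite{BCMP26} and, for $G/B$, in \cite{Yan26}. These results do not identify the nonzero terms.

In the cases that are well understood, the degrees stay very close to those of the quantum cohomology ring $\QH(X)$. If $X$ is cominuscule, a product in $\QK(X)$ involves at most one more degree than the same product in $\QH(X)$ \cite{BCMP22}, and no degree exceeds that of a minimal curve through two general points \cite{BCMP13}. Benedetti, Perrin and Xu \cite{BPX24} found a similar picture for the symplectic Grassmannian $\IG(2,2n)$. There the degrees in a product form an interval contained in $[0,2]$, and explicit products acquire one degree more than in cohomology. These results rest on the rational connectedness of general fibers of evaluation maps. They raise the following question.

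\begin{question}\label{question}
Which degrees occur in $\QK(X)$? Do they remain close to the degrees of $\QH(X)$? Are the general fibers of the evaluation maps rationally connected?
\end{question}

We answer it for $X=G/B$ with $G$ simply laced. Degrees are then the elements $d\geq0$ of the coroot lattice $Q^\vee$. For $u$ in the Weyl group $W$, let $\Des(u)=\{i\mid u\alpha_i<0\}$ be its descent set. For a positive root $\alpha=\sum a_i\alpha_i$, put $\hgt_u(\alpha)=\sum_{i\in\Des(u)}a_i$. Define
$$\Delta_u=\{d\in Q^\vee\mid d\geq0\text{ and }\langle\alpha,d\rangle\leq\hgt_u(\alpha)+1\text{ for all roots }\alpha>0\}.$$
Let $\omega_u^\vee$ be the sum of the fundamental coweights indexed by $\Des(u)$. Exactly one of the coweights $\omega_u^\vee+\varpi$, with $\varpi$ zero or a minuscule fundamental coweight, lies in $Q^\vee$. Call it $d_u$. Finally, let $d_{\min}(u,v)$ be the smallest degree in the quantum cohomology product $[X^u]\star[X^v]$, and recall that $X^{w_0}$ is a point.

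\begin{thm}\label{thm:main}
Let $X=G/B$ with $G$ simply laced, and let $u\in W$.
\begin{enumerate}
\item A degree occurs in $\cO^u\star\cO^v$ for some $v\in W$ if and only if it lies in $\Delta_u$.
\item The degrees that occur in $\cO^u\star\cO^{w_0}$ are the $d\in\Delta_u$ with $d\geq d_{\min}(u,w_0)$.
\item Both sets of degrees have $d_u$ as their largest element.
\end{enumerate}
In particular, the degrees that occur in $\QK(X)$ are exactly the $d\geq0$ such that $\langle\alpha,d-\rho^\vee\rangle\leq1$ for all positive roots $\alpha$.
\end{thm}

For a Schubert divisor in type A, the maximal degree was obtained from the Chevalley formula in \cite{LNS24}. For general $u$ the answer is far from that of quantum cohomology, where the total degree $|d|=\sum d_i$ never exceeds $\dim X$.

\begin{cor}\label{cor:flags}
Let $\Fl_n$ be the variety of complete flags in $\C^n$. The largest degree $(d_1,\dots,d_{n-1})$ that occurs in $\QK(\Fl_n)$ is given by
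$$d_k=\frac{k(n-k)}2\quad(n\text{ odd}),\qquad d_k=\frac{k(n-k)+\min(k,n-k)}2\quad(n\text{ even}).$$
Its total degree is at least $(n^3-n)/12$, whereas total degrees in $\QH(\Fl_n)$ are at most $(n^2-n)/2$.
\end{cor}

For multiplication by the class of a point, we also decide the vanishing of each individual structure constant.

\begin{thm}\label{thm:point}
Let $X=G/B$ with $G$ simply laced. Then $N_{u,w_0}^{w,d}\neq0$ if and only if both of the following hold:
\begin{enumerate}
\item $d\in\Delta_u$, and $\langle\alpha,d\rangle\leq\hgt_u(\alpha)$ for all $\alpha>0$ with $w\alpha<0$;
\item general translates of $X^u$, $X^{w_0}$ and $X^{w_0w}$ are all met by one genus zero stable map of degree $d$.
\end{enumerate}
\end{thm}

These large degrees come from a failure of rational connectedness. Fix $m\geq3$ distinct points of $\bP^1$. Evaluation at these points gives a map $\Mor_d(\bP^1,X)\to X^m$, and we consider an irreducible component of the fiber over a general point of its image. Let $\overline F$ be the normalization of the closure of this component in the space of quasi-maps. Each weight $\lambda$ defines a line bundle $\cO(\lambda)$ on $\overline F$, which is ample if $\lambda$ is regular dominant. In simply laced type we identify coroots with roots.

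\begin{thm}[see Section \ref{sec:fibers}]\label{thm:fibers}
Let $X=G/B$ with $G$ simply laced. Then $\overline F$ has canonical singularities and canonical bundle $\cO((m-2)\rho-d)$. Therefore:
\begin{enumerate}
\item if $\langle\alpha_i,d\rangle>m-2$ for all $i$, then $\overline F$ is Fano, hence rationally connected;
\item if $\langle\alpha_i,d\rangle=m-2$ for all $i$, then $\overline F$ is Calabi--Yau, in the sense that its canonical bundle is trivial;
\item if $\langle\alpha_i,d\rangle<m-2$ for all $i$, then $\overline F$ is of general type.
\end{enumerate}
\end{thm}

For example, the curves of degree $(3,5,6,6,5,3)$ through three points of $\Fl_7$ give Calabi--Yau varieties of dimension at least $14$. Varieties of general type also appear with only three points (Example \ref{ex:general-type}).

The upper bound in Theorem \ref{thm:main} holds for all homogeneous spaces. It extends the bound of \cite{BPX24} from $\IG(2,2n)$ to every symplectic Grassmannian.

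\begin{thm}[see Section \ref{sec:partial}]\label{thm:partial}
Let $G$ be of any type and $X=G/P$. Every degree that occurs in $\cO^u\star\cO^v$ is the image in $H_2(X,\Z)$ of an element of $\Delta_u$, and so is at most the image of $d_u$. The largest degree that occurs in $\QK(X)$ is $k$ for $X=\IG(k,2n)$, and $2\lceil k/2\rceil$ for the orthogonal Grassmannian $X=\OG(k,N)$ with $N\geq2k+3$.
\end{thm}

We do not determine the exact set of degrees for an arbitrary pair $(u,v)$, or for $G/B$ when $G$ is not simply laced. In those cases Theorems \ref{thm:upper} and \ref{thm:lower} give a necessary condition and a sufficient condition.

Here is the plan of the proofs. Section \ref{sec:strategy} reduces Theorems \ref{thm:main} and \ref{thm:point} to a vanishing statement and a nonvanishing statement. The vanishing is proved in Section \ref{sec:large}. It follows from Kato's comparison with the affine Grassmannian \cite{Kat25} and a weak order property of the Pontryagin product, which is implicit in \cite{LSS10}. For the nonvanishing, we use the Kawamata--Viehweg argument of \cite{Bri02,BCMP26,Yan26}, which turns the relevant Euler characteristics into dimensions of spaces of logarithmic forms of top degree. The new step is to construct such a form. In Section \ref{sec:quasi} we compute the canonical class of the space of pointed stable maps, in a form adapted to the evaluation maps. The version without marked points is due to Braverman and Finkelberg \cite{BF14a,BF14b}. In Section \ref{sec:small} we deduce that the logarithmic canonical class is effective under the same inequalities as those that define $\Delta_u$.

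We work over $\C$ and use additive notation in Picard groups.

\section{Preliminaries and proof strategy}\label{sec:strategy}

Until Section \ref{sec:partial} we take $X=G/B$. The group $G$ has arbitrary type unless we say otherwise.

\subsection{Schubert varieties}

Fix a maximal torus $T\subset B$. We write $\alpha_i$, $\omega_i$ and $\omega_i^\vee$ for the simple roots, fundamental weights and fundamental coweights, and put $\rho=\sum\omega_i$, $\rho^\vee=\sum\omega_i^\vee$ and $\omega_u=\sum_{i\in\Des(u)}\omega_i$. Note that $\hgt_u(\alpha)=\langle\alpha,\omega_u^\vee\rangle$. For $\alpha>0$, set $\epsilon_w(\alpha)=1$ if $w\alpha<0$, and $\epsilon_w(\alpha)=0$ otherwise.

We identify $H_2(X,\Z)$ with $Q^\vee$. We write $\beta\geq0$ if $\beta$ is a sum of simple coroots, and $|\beta|=\langle\rho,\beta\rangle$. For a weight $\lambda$, let $L_\lambda$ be the line bundle of degree $\langle\lambda,\beta\rangle$ on curves of class $\beta$. The tangent bundle $T_X$ has a filtration with quotients $L_\alpha$ for $\alpha>0$.

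Let $(\ ,\ )$ be the invariant scalar product on $Q^\vee\otimes\Q$ for which short coroots have square length $2$. Then $\nu(\beta)=(\beta,\beta)/2$ is an integral quadratic form on $Q^\vee$. For a coweight $\xi$, let $\xi^*$ be the linear form $(\xi,\cdot)$, so that
\begin{equation}\label{eq:star}
\langle\xi^*,\alpha^\vee\rangle=\nu(\alpha^\vee)\langle\alpha,\xi\rangle .
\end{equation}

Let $X_w=\overline{BwB/B}$ and $X^u=w_0X_{w_0u}$. Choose a Bott--Samelson resolution $\tX_w\to X_w$. The complement of the Schubert cell in $\tX_w$ is a simple normal crossing divisor $\partial\tX_w=\sum E_\alpha$, indexed by the roots $\alpha>0$ with $w\alpha<0$. In $\Pic(\tX_w)$ one has
\begin{equation}\label{eq:BS}
K_{\tX_w}=-\partial\tX_w-L_\rho,\qquad L_\lambda=\sum_{\alpha>0,\ w\alpha<0}\langle\lambda,\alpha^\vee\rangle E_\alpha .
\end{equation}
The direct images in $K(X)$ of $\cO_{\tX_w}$ and $\cO(-\partial\tX_w)$ are $[\cO_{X_w}]$ and $\mathcal I_w$, where $(\mathcal I_w)$ is the basis dual to $(\cO^w)$ for the Euler pairing. See \cite{Dem74,Bri02,BK05} for these facts. Translating $\tX_{w_0u}$ gives a resolution $\tX^u$ of $X^u$, whose boundary components are indexed by the $\alpha>0$ with $u\alpha>0$.

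\subsection{Quantum $K$-theory and stable maps}\label{subsec:M}

Fix $d\geq0$ and distinct points $z_1,\dots,z_m\in\bP^1$, with $m\geq3$. Let $M$ be the fiber of the map of stacks $\Mb_{0,m}(X,d)\to\Mb_{0,m}$ over $(\bP^1;z_1,\dots,z_m)$, and let $\ev_j:M\to X$ be the evaluation maps. For $m=3$ this is the whole of $\Mb_{0,3}(X,d)$. The source of a map in $M$ consists of the \emph{main component} $\bP^1$ and of some \emph{tails} attached to it.

The stack $M$ is a smooth, proper and irreducible Deligne--Mumford stack of dimension $\dim X+2|d|$, with projective coarse space. The complement of $\Mor_d(\bP^1,X)$ in $M$ is a normal crossing divisor \cite{FP97,KP01}. It is the sum of the divisors
$$D_{j,\beta}\qquad(0\leq j\leq m,\ 0<\beta\leq d).$$
A general point of $D_{j,\beta}$ has a single irreducible tail, of class $\beta$. This tail carries the $j$-th marked point if $j\geq1$, and no marked point if $j=0$.

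For $m=3$, put $\Psi=\sum_\beta D_{3,\beta}$. We use the following expression for the product (\cite[Remark 5.3]{BM11}; see \cite[Proposition 2.1]{Yan26} for the version on the stack):
\begin{equation}\label{eq:product}
N_{u,v}^{w,d}=\chi\bigl(M,\ \cO(-\Psi)\cdot\ev_1^*\cO^u\cdot\ev_2^*\cO^v\cdot\ev_3^*\mathcal I_w\bigr).
\end{equation}
When $\ell(w)+2|d|=\ell(u)+\ell(v)$, this is the structure constant of $\QH(X)$. By \cite{FW04,Pos05}, the product $[X^u]\star[X^v]$ has a unique minimal degree $d_{\min}(u,v)$. Moreover, general translates of $X^u$ and $X^v$ are joined by a stable map of degree $d$ if and only if $d\geq d_{\min}(u,v)$. Thus $d_{\min}(u,v)$ occurs in $\cO^u\star\cO^v$, and by \eqref{eq:product} it is the smallest degree that does.

\subsection{A reduction to roots}

\begin{lemma}\label{lem:roots}
Let $\mu$ be a linear form on $Q^\vee\otimes\Q$ with $\langle\mu,\gamma\rangle\leq\nu(\gamma)$ for all positive coroots $\gamma$. Then $\langle\mu,\beta\rangle\leq\nu(\beta)$ for all $\beta\geq0$.
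\end{lemma}

\begin{proof}
Write $\beta=\sum\gamma_k$ with as few positive coroots as possible. If $(\gamma_k,\gamma_l)<0$, then $\gamma_k+\gamma_l$ is a coroot, which contradicts minimality. Hence $\nu(\beta)\geq\sum\nu(\gamma_k)\geq\langle\mu,\beta\rangle$.
\end{proof}

\begin{cor}\label{cor:largest}
The largest element of $\Delta_u$ is $d_u$.
\end{cor}

\begin{proof}
Write $d_u=\omega_u^\vee+\varpi$. This element is dominant, so $d_u\geq0$. Since $\langle\alpha,\varpi\rangle\leq1$ for all $\alpha$, it lies in $\Delta_u$.

Let $d\in\Delta_u$ and $\xi=d-\omega_u^\vee$. By \eqref{eq:star}, Lemma \ref{lem:roots} applies to $\xi^*$. Write $d-d_u=\beta-\beta'$ with $\beta,\beta'\geq0$ of disjoint supports. Then $(\beta,\beta')\leq0$ and
$$\nu(\beta)\geq(\xi,\beta)=(\varpi,\beta)+2\nu(\beta)-(\beta',\beta)\geq2\nu(\beta).$$
So $\beta=0$ and $d\leq d_u$.
\end{proof}

\subsection{Proof outline}

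The next two theorems are proved in Sections \ref{sec:large} and \ref{sec:small}. Both hold in every type.

\begin{thm}\label{thm:upper}
If $N_{u,v}^{w,d}\neq0$, then $\langle\alpha,d\rangle\leq\hgt_u(\alpha)+\epsilon_v(\alpha)-\epsilon_w(\alpha)$ for all $\alpha>0$. The same holds for the $T$-equivariant structure constants.
\end{thm}

For simple roots and in quantum cohomology, this inequality is due to Leung and Li \cite{LL12}. In the other direction, consider the following condition on $(u,v,w,d)$:
\begin{equation}\label{eq:S}\tag{S}
\langle d^*+\rho-\omega_u-\omega_v,\ \alpha^\vee\rangle\leq(1-\epsilon_w(\alpha))\,\nu(\alpha^\vee)\quad\text{for all }\alpha>0 .
\end{equation}

\begin{thm}\label{thm:lower}
Let $d\geq0$.
\begin{enumerate}
\item If $(u,w_0,1,d)$ satisfies \eqref{eq:S}, then $d$ occurs in $\cO^u\star\cO^{v'}$ for some $v'\in W$.
\item If $(u,v,1,d)$ satisfies \eqref{eq:S} and $d\geq d_{\min}(u,v)$, then $d$ occurs in $\cO^u\star\cO^v$.
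\item If $(u,v,w,d)$ satisfies \eqref{eq:S}, and general translates of $X^u$, $X^v$ and $X_w$ are all met by one stable map of degree $d$, then $N_{u,v}^{w,d}\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:point} and Corollary \ref{cor:flags}]
Let $G$ be simply laced and $v=w_0$. Then $\omega_v=\rho$, $\epsilon_v(\alpha)=1$ and $\nu(\alpha^\vee)=1$. Condition \eqref{eq:S} becomes
$$\langle\alpha,d\rangle\leq\hgt_u(\alpha)+1-\epsilon_w(\alpha)\quad\text{for all }\alpha>0,$$
which is the inequality of Theorem \ref{thm:upper}. The incidence condition in Theorem \ref{thm:point} is necessary by \eqref{eq:product}, since $X_w$ is a translate of $X^{w_0w}$. Theorem \ref{thm:point} now follows from Theorems \ref{thm:upper} and \ref{thm:lower}(3).

For $w=1$ the displayed condition says that $d\in\Delta_u$. For arbitrary $v$, Theorem \ref{thm:upper} shows that all degrees in $\cO^u\star\cO^v$ lie in $\Delta_u$. So parts (1) and (2) of Theorem \ref{thm:main} follow from the same parts of Theorem \ref{thm:lower}. Since $d_{\min}(u,w_0)\in\Delta_u$, Corollary \ref{cor:largest} gives $d_{\min}(u,w_0)\leq d_u$, and (3) follows. The last assertion of Theorem \ref{thm:main} holds because $\Delta_u\subset\Delta_{w_0}$.

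For $\Fl_n$, the $k$-th coordinate of $\rho^\vee$ is $k(n-k)/2$. If $n$ is odd these are integers, and $d_{w_0}=\rho^\vee$. If $n$ is even, then $d_{w_0}=\rho^\vee+\omega_{n/2}^\vee$, and the coordinates of $\omega_{n/2}^\vee$ are $\min(k,n-k)/2$. Finally, $|\rho^\vee|=(n^3-n)/12$.
\end{proof}

\begin{example}
In $\Fl_4$ we get $d_{s_2}=(1,2,1)$ and $d_{w_0}=(2,3,2)$. The second degree has total degree $7>\dim\Fl_4$, so it occurs nowhere in $\QH(\Fl_4)$.
\end{example}

\section{Comparing stable maps with quasi-maps}\label{sec:quasi}

In this section $m\geq3$ is arbitrary. We prove three relations in $\Pic(M)$. Since they will be used to produce sections, we need them with integer coefficients.

Let $V_i=H^0(X,L_{\omega_i})^*$ and $d_i=\langle\omega_i,d\rangle$. A morphism $\bP^1\to X$ of degree $d$ is given by a tuple of $V_i$-valued binary forms of degrees $d_i$. This embeds $\Mor_d(\bP^1,X)$ in
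$$\Pi=\prod_i\bP\bigl(V_i\otimes H^0(\bP^1,\cO(d_i))\bigr),$$
and the closure of the image is the space of quasi-maps. The embedding extends to a morphism $\phi:M\to\Pi$, which keeps the map on the main component and replaces each tail by a base point, with multiplicity the degree of the tail \cite[Section 11]{Giv96}. For $\lambda=\sum\lambda_i\omega_i$, let $\cO(\lambda)$ be the line bundle of multidegree $(\lambda_i)$ on $\Pi$, and put $H_\lambda=\phi^*\cO(\lambda)$.

\subsection{The universal curve}

Let $M'\subset M$ be the open substack of maps whose source has at most one node. Its complement has codimension at least two, so $\Pic(M)=\Pic(M')$. Let $\pi:\cC\to M'$ be the universal curve and $f:\cC\to X$ the universal map.

Let $D$ run over the divisors $D_{j,\beta}\cap M'$, which are smooth and disjoint. Write $\beta_D$ for the class of the tail, and $C_D\subset\cC$ for the family of tails over $D$. Then $\cC$ is the blow-up of $M'\times\bP^1$ along the loci where the tails are attached, and the $C_D$ are its exceptional divisors. Let $\sigma\in\Pic(\cC)$ be the pullback of $\cO_{\bP^1}(1)$.

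\begin{lemma}\label{lem:linear}
For every weight $\lambda$ and every $j\geq1$ we have
\begin{align}
f^*L_\lambda&=\pi^*H_\lambda+\langle\lambda,d\rangle\sigma-\sum_D\langle\lambda,\beta_D\rangle C_D,\label{eq:curve}\\
H_\lambda&=\ev_j^*L_\lambda+\sum_\beta\langle\lambda,\beta\rangle D_{j,\beta}.\label{eq:linear}
\end{align}
\end{lemma}

\begin{proof}
We may take $\lambda=\omega_i$. The tautological binary form gives a map from the line bundle $-\pi^*H_{\omega_i}-d_i\sigma$ to the subbundle $f^*L_{-\omega_i}\subset V_i\otimes\cO_\cC$. It is an isomorphism away from the $C_D$. On a tail, the source has degree $0$, the target has degree $-\langle\omega_i,\beta_D\rangle$, and $C_D$ has degree $-1$. The map therefore vanishes to order $\langle\omega_i,\beta_D\rangle$ along $C_D$. This proves \eqref{eq:curve}, and pulling back by the $j$-th section gives \eqref{eq:linear}.
\end{proof}

\begin{lemma}\label{lem:quadratic}
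We have $H_{d^*}=\sum_{j\geq0}\sum_\beta\nu(\beta)D_{j,\beta}$.
\end{lemma}

\begin{proof}
We use the integral Chow groups of the smooth quotient stacks $M'$ and $\cC$, for which $\CH^1=\Pic$ \cite{EG98}. We have $\pi_*\sigma=[M']$, $\sigma^2=0$, $\pi_*C_D=0$, $\pi_*(\sigma C_D)=0$ and $\pi_*(C_D^2)=-D$, and distinct $C_D$ are disjoint. Hence \eqref{eq:curve} gives
\begin{equation}\label{eq:push}
\pi_*f^*(L_\lambda\cdot L_{\lambda'})=\langle\lambda,d\rangle H_{\lambda'}+\langle\lambda',d\rangle H_\lambda-\sum_D\langle\lambda,\beta_D\rangle\langle\lambda',\beta_D\rangle D .
\end{equation}
Write $\nu=\sum_{i\leq k}c_{ik}\,\omega_i\omega_k$, with $c_{ik}\in\Z$. As $\nu$ is $W$-invariant, the class $\sum c_{ik}L_{\omega_i}\cdot L_{\omega_k}$ vanishes in $\CH^2(X)\otimes\Q$ by Borel's presentation. The group $\CH^2(X)$ is torsion free, so the class is zero. Applying $\pi_*f^*$ to it and using \eqref{eq:push} yields $H_{d^*}-\sum\nu(\beta_D)D=0$.
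\end{proof}

\subsection{The canonical class}

Define the effective divisor
$$R=\sum_\beta\bigl(\nu(\beta)+|\beta|-2\bigr)D_{0,\beta}+\sum_{j=1}^m\sum_\beta\bigl(\nu(\beta)-1\bigr)D_{j,\beta}.$$
The coefficients in the first sum are the discrepancies found in \cite{BF14a}.

\begin{prop}\label{prop:canonical}
We have $K_M+\sum_{j=1}^m\ev_j^*L_\rho=H_{(m-2)\rho-d^*}+R$.
\end{prop}

\begin{proof}
Let $\fM$ be the smooth Artin stack of $m$-pointed prestable curves with at most one node and with stabilization $(\bP^1;z_1,\dots,z_m)$. The morphism $M'\to\fM$ is smooth, with relative tangent bundle $R\pi_*f^*T_X$. Thus
$$K_{M'}=K_\fM-\det R\pi_*f^*T_X .$$

The stack $\fM$ is the union of an open point and of irreducible divisors $\fD_0,\dots,\fD_m$, where $\fD_j$ pulls back to $\sum_\beta D_{j,\beta}$. So $K_\fM=\sum c_j\fD_j$ for some integers $c_j$. To find them, take a point of $\fD_j$ and choose a coordinate $y$ on the tail that vanishes at the node, with the marked point at $y=\infty$ if $j\geq1$. Let $\C^*$ rescale the tail, with weight $1$ on $\partial_y$. It acts with weight $1$ on the smoothing of the node, that is, on the fiber of $\cO(\fD_j)$, and trivially on the remaining deformations. The infinitesimal automorphisms are spanned by $y\partial_y$, of weight $0$, together with $y^2\partial_y$, of weight $-1$, when $j=0$. So the determinant of the tangent complex has weight $2$ if $j=0$ and weight $1$ otherwise. Therefore $c_0=-2$ and $c_j=-1$ for $j\geq1$.

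Next we claim that, for $H\in\Pic(M')$ and integers $a$ and $b_D$,
$$\det R\pi_*\Bigl(\pi^*H+a\sigma-\sum b_DC_D\Bigr)=(a+1)H-\sum\frac{b_D(b_D+1)}2D .$$
This is clear if all $b_D$ vanish. Replacing $b_D$ by $b_D+1$ gives a subsheaf whose quotient is a line bundle on $C_D$ of degree $b_D$ on the tails. The direct image of this quotient has rank $b_D+1$ on $D$, so its determinant is $(b_D+1)D$. The claim follows by ascending and descending induction.

Apply the claim to the bundles $f^*L_\alpha$ for $\alpha>0$, using \eqref{eq:curve}. With $h^\vee$ the dual Coxeter number, we have $\sum_{\alpha>0}\langle\alpha,\beta\rangle^2=2h^\vee\nu(\beta)$ and $\sum_{\alpha>0}\langle\alpha,d\rangle\alpha=h^\vee d^*$. We obtain
$$\det R\pi_*f^*T_X=h^\vee\Bigl(H_{d^*}-\sum\nu(\beta_D)D\Bigr)+2H_\rho-\sum|\beta_D|D .$$
The bracket vanishes by Lemma \ref{lem:quadratic}. Hence
$$K_M=-2H_\rho+\sum_\beta(|\beta|-2)D_{0,\beta}+\sum_{j\geq1}\sum_\beta(|\beta|-1)D_{j,\beta}.$$
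For each $j\geq1$, add the relation $\ev_j^*L_\rho=H_\rho-\sum_\beta|\beta|D_{j,\beta}$ from \eqref{eq:linear}. Adding also the relation $0=\sum\nu(\beta_D)D-H_{d^*}$ gives the result.
\end{proof}

\section{Large degrees}\label{sec:large}

In this section we prove Theorem \ref{thm:upper}. Let $\Gr$ be the affine Grassmannian of the adjoint group of $G$, and let $\tW$ be the extended affine Weyl group. Its elements are the $wt_\lambda$, with $w\in W$ and $\lambda$ a coweight. They act on affine roots by $wt_\lambda(\alpha+k\delta)=w\alpha+(k-\langle\alpha,\lambda\rangle)\delta$.

Let $\Inv(x)$ be the set of positive affine roots that $x\in\tW$ makes negative, and let $\tW^0$ be the set of minimal representatives of $\tW/W$. The formula for the action shows that $wt_{-\kappa}\in\tW^0$ if and only if $\kappa-\omega_w^\vee$ is dominant. In that case
\begin{equation}\label{eq:inv}
\Inv(wt_{-\kappa})=\{k\delta-\alpha\mid\alpha>0,\ 1\leq k\leq\langle\alpha,\kappa\rangle-\epsilon_w(\alpha)\},
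\end{equation}
and so $\ell(wt_{-\kappa})=\langle2\rho,\kappa\rangle-\ell(w)$.

Let $\Lambda$ be the $T$-equivariant $K$-homology of $\Gr$, with scalars extended to the fraction field of the representation ring of $T$. It has the basis of Schubert structure sheaves $\cO_x$, for $x\in\tW^0$. It also has the basis of fixed point classes $[t_\lambda]$, in which the Pontryagin product is $[t_\lambda][t_{\lambda'}]=[t_{\lambda+\lambda'}]$. The group $\tW$ acts semilinearly on $\Lambda$ by left translations. Under this action $W$ acts by ring automorphisms, and $t_\lambda$ acts as multiplication by $[t_\lambda]$.

For each affine simple reflection $s_i$, the Demazure operator has the form $\mathsf D_i=a_i+b_is_i$, with $a_i$ and $b_i$ nonzero scalars. It sends $\cO_x$ to $\cO_{s_ix}$ if $s_ix>x$ and $s_ix\in\tW^0$, and it fixes $\cO_x$ otherwise \cite{KK90,LSS10}. An element $\tau$ of length zero sends $\cO_x$ to $\cO_{\tau x}$.

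\begin{lemma}\label{lem:weak}
Let $x,y\in\tW^0$.
\begin{enumerate}
\item If $\cO_z$ appears in $\cO_x\cO_y$, then $\Inv(z)\supset\Inv(y)$.
\item If $\kappa$ is a dominant coweight, then $\cO_x\cO_{t_{-\kappa}}=\cO_{xt_{-\kappa}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s_iz>z$, then $\Inv(s_iz)\supset\Inv(z)$. Also $\Inv(\tau z)=\Inv(z)$ when $\ell(\tau)=0$. So the span of the $\cO_z$ with $\Inv(z)\supset\Inv(y)$ is stable under the $\mathsf D_i$ and under the elements of length zero. It is then stable under $\tW$, and in particular under multiplication by every $[t_\lambda]$. Thus it is an ideal.

(2) This is well known. The Schubert variety of $t_{-\kappa}$ is $G$-stable, so multiplication by $\cO_{t_{-\kappa}}$ commutes with $\tW$, and hence with the $\mathsf D_i$. Take a reduced expression $x=\tau s_{i_1}\cdots s_{i_l}$ and put $\mathsf D_x=\tau\mathsf D_{i_1}\cdots\mathsf D_{i_l}$. Then $\cO_x=\mathsf D_x(1)$, so $\cO_x\cO_{t_{-\kappa}}=\mathsf D_x\cO_{t_{-\kappa}}$. This equals $\cO_{xt_{-\kappa}}$, because $xt_{-\kappa}$ lies in $\tW^0$ and has length $\ell(x)+\ell(t_{-\kappa})$.
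\end{proof}

The following theorem was conjectured in \cite{LLMS18}.

\begin{thm}[Kato \cite{Kat25}]\label{thm:kato}
The assignment $\cO_{wt_\lambda}\mapsto q^\lambda\cO^w$, for $wt_\lambda\in\tW^0$ with $\lambda\in Q^\vee$, defines an injective ring homomorphism from the $T$-equivariant $K$-homology of the neutral component of $\Gr$ to the ring $\QK_T(G/B)$ with the quantum parameters inverted.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
It is enough to treat the equivariant constants. Choose a regular dominant $\kappa\in Q^\vee$, and a dominant coweight $\kappa'$ with $\omega_u^\vee+\kappa'\in Q^\vee$. The elements $x=ut_{-\omega_u^\vee}$ and $y=vt_{-\kappa}$ lie in $\tW^0$, and $xt_{-\kappa'}$ and $y$ index Schubert varieties in the neutral component.

Suppose that $N_{u,v}^{w,d}\neq0$. By Theorem \ref{thm:kato}, the element $z=wt_{d-\omega_u^\vee-\kappa-\kappa'}$ lies in $\tW^0$, and $\cO_z$ appears in $\cO_{xt_{-\kappa'}}\cO_y$. By Lemma \ref{lem:weak}(2), this product equals $\cO_x\cO_{yt_{-\kappa'}}$. So $\Inv(z)\supset\Inv(yt_{-\kappa'})$ by Lemma \ref{lem:weak}(1). By \eqref{eq:inv}, this means that
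$$\langle\alpha,\omega_u^\vee+\kappa+\kappa'-d\rangle-\epsilon_w(\alpha)\geq\langle\alpha,\kappa+\kappa'\rangle-\epsilon_v(\alpha)$$
for all $\alpha>0$, which is the required inequality.
\end{proof}

\section{Small degrees}\label{sec:small}

In this section $m=3$, and we prove Theorem \ref{thm:lower}. We need the following form of the Kawamata--Viehweg theorem; compare \cite[Proposition 4.3]{BCMP26}.

\begin{lemma}\label{lem:KV}
Let $F$ be a connected smooth proper Deligne--Mumford stack that is generically a scheme and has a projective coarse space. Let $\Sigma$ be a reduced normal crossing divisor on $F$. Suppose that $\Sigma$ is the support of an effective divisor $A$ that is nef and big. Then
$$(-1)^{\dim F}\chi(F,\cO(-\Sigma))=h^0(F,K_F+\Sigma).$$
\end{lemma}

\begin{proof}
The case of a point is trivial. Let $c:F\to F_0$ be the coarse space, let $\Sigma_0$ be the reduced image of $\Sigma$, and write $A=c^*A_0$ with $A_0$ a $\Q$-divisor. For small $\varepsilon>0$ the pair $(F,\Sigma-\varepsilon A)$ is klt. Since $K_F+\Sigma-c^*(K_{F_0}+\Sigma_0)$ is effective, the pair $(F_0,\Sigma_0-\varepsilon A_0)$ is klt as well.

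The divisor $\Sigma_0$ is thus the sum of a klt boundary and a nef and big $\Q$-divisor. By \cite[Theorem 2.70]{KM98}, $H^i(F_0,\cO(-\Sigma_0))=0$ for $i<\dim F$. As $Rc_*\cO(-\Sigma)=\cO(-\Sigma_0)$, the formula follows from Serre duality.
\end{proof}

\subsection{Incidence stacks}

We treat the three parts of Theorem \ref{thm:lower} together. Let $k\in\{1,2,3\}$ be the number of the part. Set $v=w_0$ if $k=1$, and $w=1$ if $k\leq2$. In each case $(u,v,w,d)$ then satisfies \eqref{eq:S}.

Let $Z_1$, $Z_2$ and $Z_3$ be general translates of the resolutions $\tX^u$, $\tX^v$ and $\tX_w$, with boundaries $\partial_1$, $\partial_2$ and $\partial_3$. For $j>k$, the variety $Z_j$ is a point and $\partial_j=0$. Using the first $k$ evaluation maps, define
$$Y=M\times_{X^k}(Z_1\times\dots\times Z_k).$$
Let $e:Y\to X^{3-k}$ be given by the remaining evaluation maps. We use the same letters for divisors and for their pullbacks, and we put $\Sigma=\Psi+\partial_3$.

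The stack $Y$ is nonempty. For $k=1$ this holds because $\ev_1$ is surjective, and for $k\geq2$ it holds by hypothesis. By Kleiman's transversality theorem, applied to all boundary strata, $Y$ is smooth of pure dimension, and the divisors $D_{j,\beta}$ and $\partial_j$ together form a normal crossing divisor on it.

Let $F$ be a connected component of a general fiber of $Y'\to e(Y')$, where $Y'$ is a component of $Y$. By generic smoothness $F$ is smooth, with $K_F=K_Y|_F$, and the divisors above restrict to a normal crossing divisor on $F$. The complement of this divisor is dense in $F$ and embeds in $\Mor_d(\bP^1,X)$. Hence $\phi$ is generically injective on $F$, and $H_\rho|_F$ is nef and big.

\begin{prop}\label{prop:effective}
We have $(-1)^{\dim F}\chi(F,\cO(-\Sigma))>0$.
\end{prop}

\begin{proof}
For $j>k$, the bundles $\ev_j^*L_\lambda$ are trivial on $F$. So in all cases \eqref{eq:linear} and \eqref{eq:BS} give
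\begin{equation}\label{eq:third}
H_\lambda=\sum_\beta\langle\lambda,\beta\rangle D_{3,\beta}+\sum_{\alpha>0,\ w\alpha<0}\langle\lambda,\alpha^\vee\rangle E_\alpha\quad\text{in }\Pic(F),
\end{equation}
where the $E_\alpha$ are the components of $\partial_3$. For $\lambda=\rho$, the right side is effective with support $\Sigma$. By Lemma \ref{lem:KV}, it remains to show that $K_F+\Sigma$ has a nonzero section.

By \eqref{eq:BS}, the relative canonical class of $Z_j\to X$ is $L_\rho-\partial_j$. Adjunction and Proposition \ref{prop:canonical} give
$$K_F=H_{\rho-d^*}+R-\partial_1-\partial_2-\partial_3 .$$
With $\mu=d^*+\rho-\omega_u-\omega_v$, we can therefore write
$$K_F+\Sigma=(H_{\rho-\omega_u}-\partial_1)+(H_{\rho-\omega_v}-\partial_2)+(R+\Psi-H_\mu).$$
We show that each of the three terms is effective.

The weight $\rho-\omega_u$ is dominant, so $H_{\rho-\omega_u}-\ev_1^*L_{\rho-\omega_u}$ is effective by \eqref{eq:linear}. The components of $\partial_1$ are indexed by the roots $\alpha>0$ with $u\alpha>0$. The support of such a root is not contained in $\Des(u)$, so $\langle\rho-\omega_u,\alpha^\vee\rangle\geq1$. By \eqref{eq:BS}, the class $\ev_1^*L_{\rho-\omega_u}-\partial_1$ is effective. This settles the first term, and the second is treated in the same way.

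In the third term, replace $H_\mu$ by the right side of \eqref{eq:third}. The coefficient of $E_\alpha$ becomes $-\langle\mu,\alpha^\vee\rangle$, which is nonnegative by \eqref{eq:S} since $\epsilon_w(\alpha)=1$. The coefficient of $D_{3,\beta}$ becomes $\nu(\beta)-\langle\mu,\beta\rangle$, which is nonnegative by \eqref{eq:S} and Lemma \ref{lem:roots}. The other coefficients are those of $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Let $\eta=e_*[\cO_Y(-\Sigma)]\in K(X^{3-k})$ and $s=\dim e(Y)$. The complex $Re_*\cO_Y(-\Sigma)$ is supported on $e(Y)$. Its multiplicity along an $s$-dimensional component of $e(Y)$ is a nonempty sum of numbers $\chi(F,\cO(-\Sigma))$, with $F$ as above of dimension $\dim Y-s$. By Proposition \ref{prop:effective}, these multiplicities are all nonzero and have the same sign. The Hilbert polynomial of $\eta$ for an ample line bundle therefore has a nonzero term of degree $s$. Hence $\eta\neq0$.

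The fiber product defining $Y$ is transverse. By \eqref{eq:product} and the projection formula, we have
$$N_{u,v'}^{w',d}=\chi\bigl(\eta\cdot(\cO^{v'}\boxtimes\mathcal I_{w'})\bigr)\ \ (k=1),\qquad N_{u,v}^{w',d}=\chi(\eta\cdot\mathcal I_{w'})\ \ (k=2),$$
for all $v',w'\in W$, and $N_{u,v}^{w,d}=\eta$ for $k=3$. The Euler pairing on $K(X^{3-k})$ is perfect, so in each case one of these constants is nonzero. \qed

\section{Failure of rational connectedness}\label{sec:fibers}

We return to arbitrary $m\geq3$ and assume that $G$ is simply laced. Then $d^*=d$, and $\nu(\beta)=1$ if and only if $\beta$ is a coroot. The following lemma is familiar from proofs of the quantum Chevalley formula.

\begin{lemma}\label{lem:two-point}
If $\beta>0$ is not a coroot, then every component of every fiber of the evaluation map $\Mb_{0,2}(X,\beta)\to X^2$ has positive dimension.
\end{lemma}

\begin{proof}
The source is irreducible, so otherwise the map would be generically finite onto its image. This image contains a dense $G$-orbit $O$. The image of the boundary is $G$-stable and of smaller dimension, so it misses $O$.

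The fiber over a $T$-fixed point of $O$ is finite, so it consists of $T$-fixed maps with irreducible source. Such a map is a cover, of some degree $k$, of a $T$-stable curve, whose class is a coroot. The two-pointed covers of degree $k$ with prescribed images of the marked points form a family of dimension $2k-2$. Hence $k=1$, and $\beta$ is a coroot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
Let $F$ be a connected component of a general fiber of $M\to\ev(M)\subset X^m$. It is smooth, and the boundary of $M$ restricts to a normal crossing divisor on it. The variety $\overline F$ is the normalization of $\phi(F)$, and $\phi$ induces a proper birational morphism $p:F\to\overline F$. Proposition \ref{prop:canonical} gives
\begin{equation}\label{eq:KF}
K_F=p^*\cO((m-2)\rho-d)+R|_F .
\end{equation}

Suppose that $D_{j,\beta}$ has a positive coefficient in $R$, and consider a point of $D_{j,\beta}\cap F$ with one node. If $j=0$, then $|\beta|\geq2$, and the tail moves in a family of dimension $2|\beta|-2>0$ with its point of attachment fixed. If $j\geq1$, then $\beta$ is not a coroot. By Lemma \ref{lem:two-point}, the tail then moves with the images of the node and of the marked point fixed. In both cases the motion changes neither $\phi$ nor the evaluations. So $p$ contracts every component of $R|_F$.

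On any other boundary divisor the class $\beta$ is a coroot, hence indivisible, and a map with one node has no automorphisms. Thus $p$ is an isomorphism over the generic point of every prime divisor of $\overline F$. Pushing \eqref{eq:KF} forward shows that $K_{\overline F}=\cO((m-2)\rho-d)$, and that $K_F-p^*K_{\overline F}=R|_F$ is effective.

Since $F$ is a smooth Deligne--Mumford stack, it follows that $\overline F$ is klt. As $K_{\overline F}$ is Cartier, the singularities are canonical. In the three cases of the theorem, $K_{\overline F}$ is respectively anti-ample, trivial and ample. Finally, a klt Fano variety is rationally connected \cite{Zha06}.
\end{proof}

In the examples we use the inequality $\dim\overline F\geq2|d|-(m-1)\dim X$.

\begin{example}
Let $m=3$ and $X=\Fl_n$ with $n$ odd, and let $d=\rho^\vee$ be the largest degree in $\QK(X)$. Then $\overline F$ is a Calabi--Yau variety of dimension at least $n(n-1)(n-5)/6$. For $n\geq7$ it has positive dimension and is not uniruled. So the theorem of \cite{BPX24} that the third evaluation map on a two-point Gromov--Witten variety has rationally connected general fibers does not extend to $\Fl_n$, even after passing to components of the fibers.
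\end{example}

\begin{example}\label{ex:general-type}
Let $m=3$. Suppose that $\langle\alpha_i,d\rangle\leq1$ for all $i$, and that the set $J$ of indices where equality holds contains no two adjacent nodes. We claim that $\overline F$ is of general type.

Let $P$ be the parabolic subgroup with simple roots $J$. Then $X\to G/P$ is a fiber product of $\bP^1$-bundles. A lift of degree $d$ of a given map $\bP^1\to G/P$ consists of sections of ruled surfaces, each of self-intersection $1$. Two distinct such sections meet in only one point. Hence a map in the fiber is determined by its projection to $G/P$. This means that the projection of $\overline F$ to the factors of $\Pi$ indexed by $i\notin J$ is generically injective. The class $K_{\overline F}=\cO(\rho-d)$ is the pullback of an ample class by this projection, so it is big.

This applies to $X=\Fl_{14}$ and $d=\omega_2^\vee+\omega_4^\vee+\dots+\omega_{12}^\vee$, where $\dim\overline F\geq224-182=42$.
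\end{example}

\section{Partial flag varieties}\label{sec:partial}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Index the Schubert classes of $G/P$ by minimal coset representatives. By \cite{Kat19}, there is a ring homomorphism from $\QK(G/B)$, taken with coefficients polynomial in $q$, to $\QK(G/P)$. It sends $\cO^w$ to the Schubert class of the coset $wW_P$, and it maps degrees by the projection $H_2(G/B,\Z)\to H_2(G/P,\Z)$. The first assertion thus follows from Theorem \ref{thm:upper} and Corollary \ref{cor:largest}.

Now let $X$ be one of the Grassmannians in the statement. Every minimal representative $u\neq1$ has $\Des(u)=\{k\}$. In the usual coordinates $(e_i)$, the image of a degree in $H_2(X,\Z)=\Z$ is the sum of its first $k$ coordinates. In type C we have $d_u=e_1+\dots+e_k$. In types B and D, the coroot lattice consists of the integer vectors with even sum, so $d_u=e_1+\dots+e_k$ for $k$ even and $d_u=2e_1+e_2+\dots+e_k$ for $k$ odd. This gives the upper bounds.

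For the lower bounds, consider the square of the class of a point. It is nonzero, as it is already nonzero in quantum cohomology \cite{FW04}. Each of its degrees is the degree $d$ of a stable map through two general points $A,A'\in X$. The subspaces parametrized by such a curve span a space of dimension at most $k+d$, by \cite{Buc03} applied to one component at a time. Since $A\cap A'=0$, we get $d\geq k$.

In the orthogonal case, $d=k$ forces the curve to lie in the variety of maximal isotropic subspaces of the nondegenerate space $A\oplus A'$. For odd $k$, the points $A$ and $A'$ lie in different connected components of this variety. Hence $d\geq k+1$ in that case.
\end{proof}

\begin{thebibliography}{BCMP26}

\bibitem[ACT22]{ACT22} D.~Anderson, L.~Chen, and H.-H.~Tseng. On the finiteness of quantum $K$-theory of a homogeneous space. \emph{IMRN}, no.~2, 1313--1349, 2022.

\bibitem[BPX24]{BPX24} V.~Benedetti, N.~Perrin, and W.~Xu. Quantum $K$-theory of $\IG(2,2n)$. arXiv:2402.12003.

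\bibitem[BF14a]{BF14a} A.~Braverman and M.~Finkelberg. Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds. \emph{J. Amer. Math. Soc.}, 27:1147--1168, 2014.

\bibitem[BF14b]{BF14b} A.~Braverman and M.~Finkelberg. Weyl modules and $q$-Whittaker functions. \emph{Math. Ann.}, 359:45--59, 2014.

\bibitem[Bri02]{Bri02} M.~Brion. Positivity in the Grothendieck group of complex flag varieties. \emph{J. Algebra}, 258:137--159, 2002.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar. \emph{Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem[Buc03]{Buc03} A.~S. Buch. Quantum cohomology of Grassmannians. \emph{Compositio Math.}, 137:227--235, 2003.

\bibitem[BCMP13]{BCMP13} A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin. Finiteness of cominuscule quantum $K$-theory. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:477--494, 2013.

\bibitem[BCMP22]{BCMP22} A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin. Positivity of minuscule quantum $K$-theory. arXiv:2205.08630.

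\bibitem[BCMP26]{BCMP26} A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin. Positivity in equivariant quantum $K$-theory of $G/P$. arXiv:2612.35179.

\bibitem[BM11]{BM11} A.~S. Buch and L.~C. Mihalcea. Quantum $K$-theory of Grassmannians. \emph{Duke Math. J.}, 156:501--538, 2011.

\bibitem[Dem74]{Dem74} M.~Demazure. D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 7:53--88, 1974.

\bibitem[EG98]{EG98} D.~Edidin and W.~Graham. Equivariant intersection theory. \emph{Invent. Math.}, 131:595--634, 1998.

\bibitem[FP97]{FP97} W.~Fulton and R.~Pandharipande. Notes on stable maps and quantum cohomology. In \emph{Algebraic geometry, Santa Cruz 1995}, 45--96. Amer. Math. Soc., 1997.

\bibitem[FW04]{FW04} W.~Fulton and C.~Woodward. On the quantum product of Schubert classes. \emph{J. Algebraic Geom.}, 13:641--661, 2004.

\bibitem[Giv96]{Giv96} A.~Givental. Equivariant Gromov--Witten invariants. \emph{IMRN}, no.~13, 613--663, 1996.

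\bibitem[Giv00]{Giv00} A.~Givental. On the WDVV equation in quantum $K$-theory. \emph{Michigan Math. J.}, 48:295--304, 2000.

\bibitem[Kat19]{Kat19} S.~Kato. On quantum $K$-groups of partial flag manifolds. arXiv:1906.09343.

\bibitem[Kat25]{Kat25} S.~Kato. Loop structure on equivariant $K$-theory of semi-infinite flag manifolds. \emph{Ann. of Math.}, 2025. arXiv:1805.01718.

\bibitem[KP01]{KP01} B.~Kim and R.~Pandharipande. The connectedness of the moduli space of maps to homogeneous spaces. In \emph{Symplectic geometry and mirror symmetry}, 187--201. World Scientific, 2001.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[KK90]{KK90} B.~Kostant and S.~Kumar. $T$-equivariant $K$-theory of generalized flag varieties. \emph{J. Differential Geom.}, 32:549--603, 1990.

\bibitem[LLMS18]{LLMS18} T.~Lam, C.~Li, L.~C. Mihalcea, and M.~Shimozono. A conjectural Peterson isomorphism in $K$-theory. \emph{J. Algebra}, 513:326--343, 2018.

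\bibitem[LSS10]{LSS10} T.~Lam, A.~Schilling, and M.~Shimozono. $K$-theory Schubert calculus of the affine Grassmannian. \emph{Compos. Math.}, 146:811--852, 2010.

\bibitem[Lee04]{Lee04} Y.-P. Lee. Quantum $K$-theory, I: Foundations. \emph{Duke Math. J.}, 121:389--424, 2004.

\bibitem[LNS24]{LNS24} C.~Lenart, S.~Naito, and D.~Sagaki. A general Chevalley formula for semi-infinite flag manifolds and quantum $K$-theory. \emph{Selecta Math.}, 30, 2024.

\bibitem[LL12]{LL12} N.~C. Leung and C.~Li. Classical aspects of quantum cohomology of generalized flag varieties. \emph{IMRN}, no.~16, 3706--3722, 2012.

\bibitem[Pos05]{Pos05} A.~Postnikov. Quantum Bruhat graph and Schubert polynomials. \emph{Proc. Amer. Math. Soc.}, 133:699--709, 2005.

\bibitem[Yan26]{Yan26} L.~Yang. Positivity of Schubert structure constants in $QK_T(G/B)$. arXiv:2612.24173.

\bibitem[Zha06]{Zha06} Q.~Zhang. Rational connectedness of log $\Q$-Fano varieties. \emph{J. Reine Angew. Math.}, 590:131--142, 2006.

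\end{thebibliography}

\end{document}
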